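\documentclass[a4paper,reqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
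\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title{Injectivity of induction and generalised Howe duality:\\ a short proof in the symplectic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
We give a short proof of the theorem of Gerber, Guilhot and Lecouvey on the injectivity of induction from block diagonal subalgebras of $\fsp_{2m}(\C)$. It uses only Weyl's formulae and the factorisation of polynomials in one variable, and it applies to any mixture of general linear and symplectic summands. The identity on which it rests also yields their generalised Howe duality. In their theorem, the components of the highest weights are partitions. An example in $\fsp_8(\C)$ shows that this hypothesis cannot be dropped.
\end{abstract}
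\hrule

\section{Introduction}

Let $m=m_1+\cdots+m_r$ be a sum of positive integers and let $\mathfrak{s}=\fg_1\oplus\cdots\oplus\fg_r$ be a block diagonal subalgebra of $\fsp_{2m}(\C)$, where each $\fg_j$ is either $\fgl_{m_j}(\C)$ or $\fsp_{2m_j}(\C)$. A sequence of partitions, one for each summand, defines a simple $\mathfrak{s}$-module, which can be induced to $\fsp_{2m}(\C)$. Exchanging the partitions carried by two equal summands does not affect the induced module. Motivated by a conjecture of Guilhot and Lecouvey \cite{GL16}, Gerber, Guilhot and Lecouvey \cite[Theorem 8.11]{GGL21} obtained the converse when all the summands are symplectic, and when exactly one of them is: the induced module determines the partitions up to such exchanges.

\medskip

Their argument begins with a generalised Howe duality \cite[Theorem 7.5]{GGL21}, which turns the branching coefficients for $\mathfrak{s}$ into tensor product multiplicities for $\fsp_{2n}(\C)$. It then relies on two theorems of Rajan, one on the unique decomposition of tensor products \cite{Ra04} (see \cite{VV12} for a shorter proof) and one on the irreducibility of Weyl characters \cite{Ra14}, together with the branching rule from $\fgl_{2n}(\C)$ to $\fsp_{2n}(\C)$.

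\medskip

Another approach is implicit in the literature on dimension data. Larsen and Pink \cite{LP90} encoded invariant dimensions by products of polynomials, one for each summand. These polynomials were written as determinants in \cite{AYY13} and extended to arbitrary highest weights by Yu \cite{Yu18,Yu20}. In \cite[Section 2.1]{Yu18}, those of type $C$ are shown to be irreducible by an induction on their variable of largest index. This is enough to treat the case where all the summands are symplectic. It does not carry over to the other case, because the polynomials of type $A$ can be reducible, and can have factors in common with those of type $C$ (see Remark \ref{Rem_zero}).

\medskip

The main purpose of this paper is to prove the injectivity of induction, for every $\mathfrak{s}$ at once, without any duality or irreducibility theorem (Theorem \ref{Th_inj}). We keep the polynomials of \cite{LP90,Yu18}, in variables $h_0,h_1,\ldots$, and regard an equality between two products of them as an equality of polynomials in the last variable $h_N$ that occurs. Once common factors are removed, every factor has degree at most one in $h_N$, so a factor on the left has the same root as a factor on the right. Substituting $h_t=q^{-t^2/2}$ and applying the Weyl denominator formula, we read the highest weight directly from this root. The same substitution, applied to the whole product, already appears as an invariant in \cite[Section 2.2]{Yu18}. What is new here is its application to a single root, together with the maximality argument that disposes of the zero partitions.

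\medskip

We add two complements. Firstly, a different substitution in the same polynomials gives the generalised Howe duality (Theorem \ref{Th_Howe}). This is the see-saw argument, carried out on characters. For symplectic summands, it was used by Howe, L\'avi\v{c}ka, Lee and Sou\v{c}ek \cite{HLLS16}, starting from the skew duality of \cite{H95}. Secondly, the conjecture of \cite{GL16} is formulated for all dominant weights, whereas \cite{GGL21} only considers sequences of partitions. We show that the conjecture is false in that generality (Proposition \ref{Prop_counter}).

\medskip

Section \ref{Sec_settings} fixes the notation, and Section \ref{Sec_poly} attaches a polynomial to each induced module. The injectivity of induction is proved in Section \ref{Sec_inj} and, independently, the duality in Section \ref{Sec_Howe}. Section \ref{Sec_counter} contains the counterexample.

\section{Settings and notation}
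\label{Sec_settings}

All Lie algebras are complex. We write $\cP_k$ for the set of partitions $(\nu_1,\ldots,\nu_k)$, zero parts being allowed. Let $(\eps_1,\ldots,\eps_k)$ be the standard orthonormal basis of $\R^k$. We use the following positive roots $R^+$, Weyl groups $W$ and half sums of positive roots $\rho$.
\begin{itemize}
\item \emph{Type $A$ and size $k$}, for $\fgl_k$. Here $R^+=\{\eps_i-\eps_j\mid i<j\}$, the group $W$ permutes the coordinates, and $\rho=(\frac{k-1}{2},\frac{k-3}{2},\ldots,-\frac{k-1}{2})$. The dominant weights are the weakly decreasing sequences in $\Z^k$.
\item \emph{Type $C$ and size $k$}, for $\fsp_{2k}$. Here $R^+=\{\eps_i\pm\eps_j\mid i<j\}\cup\{2\eps_i\}$, the group $W$ consists of the signed permutations, and $\rho=(k,\ldots,2,1)$. The dominant weights are the elements of $\cP_k$.
\end{itemize}
In both cases, the longest element $w_0$ of $W$ sends $\rho$ to $-\rho$.

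\medskip

Put $y^\xi=y_1^{\xi_1}\cdots y_k^{\xi_k}$, and let $\fs^X_\nu(y)$ be the irreducible character of type $X\in\{A,C\}$ and highest weight $\nu$. These characters form a basis of the $W$-invariant Laurent polynomials. The Weyl character and denominator formulae \cite[Section 24.1]{FH91} read
\begin{align}
\fs^X_\nu(y)\sum_{w\in W}\sgn(w)\,y^{w\rho}&=\sum_{w\in W}\sgn(w)\,y^{w(\nu+\rho)},\label{character}\\
\sum_{w\in W}\sgn(w)\,y^{\rho-w\rho}&=\prod_{\al\in R^+}(1-y^\al).\label{denominator}
\end{align}

From now on, we fix $\bX=(X_1,\ldots,X_r)\in\{A,C\}^r$ and $\bm=(m_1,\ldots,m_r)\in\Z_{\geq1}^r$, and we set $m=m_1+\cdots+m_r$. Cut the variables $y_1,\ldots,y_m$ into consecutive groups $y^{(1)},\ldots,y^{(r)}$ of sizes $m_1,\ldots,m_r$. Let $\fg_{(\bX,\bm)}\subset\fsp_{2m}$ be the block diagonal subalgebra whose $j$-th summand has type $X_j$ and size $m_j$, and involves the $j$-th group of coordinates. Its dominant weights are the sequences $\bnu=(\nu^{(1)},\ldots,\nu^{(r)})$ of dominant weights of the summands. The corresponding simple module $V^{\bX}_{\bm}(\bnu)$ has character $\prod_j\fs^{X_j}_{\nu^{(j)}}(y^{(j)})$.

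\medskip

For $\kappa\in\cP_m$, let $V(\kappa)$ be the simple $\fsp_{2m}$-module of highest weight $\kappa$. The branching coefficient $[V(\kappa):V^{\bX}_{\bm}(\bnu)]$ is the coefficient of $\prod_j\fs^{X_j}_{\nu^{(j)}}(y^{(j)})$ in $\fs^C_\kappa(y)$. As in \cite{GL16,GGL21}, the module \emph{induced} from $V^{\bX}_{\bm}(\bnu)$ is the direct sum of the $V(\kappa)$, taken with these multiplicities. Two induced modules are thus isomorphic exactly when their branching coefficients agree for all $\kappa$.

\section{Branching coefficients and polynomials}
\label{Sec_poly}

Let $h_0,h_1,h_2,\ldots$ be indeterminates. For $\xi\in\Z^k$, write $h_\xi=h_{|\xi_1|}\cdots h_{|\xi_k|}$.

\begin{Def}
A \emph{block} is a triple $\beta=(X,k,\nu)$, where $\nu$ is a dominant weight of type $X$ and size $k$. Its polynomial is
\[
D_\beta=\sum_{w\in W}\sgn(w)\,h_{\nu+\rho-w\rho},
\]
where $W$ and $\rho$ are those of type $X$ and size $k$. The blocks of a dominant weight $\bnu$ of $\fg_{(\bX,\bm)}$ are the triples $(X_j,m_j,\nu^{(j)})$, and $D_{\bnu}$ denotes the product of their polynomials.
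\end{Def}

\begin{Exa}\label{Exa_small}
We have
\[
D_{(A,1,(c))}=h_{|c|},\qquad D_{(C,1,(c))}=h_c-h_{c+2},\qquad D_{(A,2,(c,d))}=h_{|c|}h_{|d|}-h_{|c+1|}h_{|d-1|}.
\]
\end{Exa}

Let $H(z)=\sum_{t\in\Z}c_{|t|}z^t$ be a Laurent polynomial invariant under $z\mapsto z^{-1}$, with coefficients in a commutative $\C$-algebra. We write $D[H]$ for the value of a polynomial $D$ at $h_t=c_t$. The next proposition is a form of the encoding of \cite{LP90,Yu18}; compare also \cite[Section 4.1]{GL16}.

\begin{Prop}\label{Prop_poly}\
\begin{enumerate}
\item For a block $\beta=(X,k,\nu)$, the coefficient of $\fs^X_\nu(y)$ in $H(y_1)\cdots H(y_k)$ is $D_\beta[H]$.
\item For a dominant weight $\bnu$ of $\fg_{(\bX,\bm)}$, we have
\begin{equation}\label{key}
D_{\bnu}[H]=\sum_{\kappa\in\cP_m}[V(\kappa):V^{\bX}_{\bm}(\bnu)]\;D_{(C,m,\kappa)}[H],
\end{equation}
and only finitely many terms of the sum are nonzero.
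\item If $V^{\bX}_{\bm}(\bmu)$ and $V^{\bX}_{\bm}(\bnu)$ induce isomorphic modules, then $D_{\bmu}=D_{\bnu}$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{character}, the coefficient of $\fs^X_\nu$ in a $W$-invariant Laurent polynomial $f$ is the coefficient of $y^{\nu+\rho}$ in $f\cdot\sum_w\sgn(w)y^{w\rho}$. Taking $f=H(y_1)\cdots H(y_k)=\sum_\xi h_\xi[H]\,y^\xi$ gives (1). In particular, we have the finite expansion
\[
H(y_1)\cdots H(y_m)=\sum_{\kappa\in\cP_m}D_{(C,m,\kappa)}[H]\;\fs^C_\kappa(y).
\]
Extract the coefficient of $\prod_j\fs^{X_j}_{\nu^{(j)}}(y^{(j)})$, using (1) for each group of variables on the left. This gives (2). Under the hypothesis of (3), the polynomials $D_{\bmu}$ and $D_{\bnu}$ therefore take the same value at every finitely supported sequence of complex numbers, so they are equal.
\end{proof}

\section{Injectivity of induction}
\label{Sec_inj}

The aim of this section is the following result, in which $\bX$ is arbitrary.

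\begin{Th}[Injectivity of induction]\label{Th_inj}
Let $\bmu,\bnu\in\cP_{m_1}\times\cdots\times\cP_{m_r}$. The $\fsp_{2m}$-modules induced from $V^{\bX}_{\bm}(\bmu)$ and $V^{\bX}_{\bm}(\bnu)$ are isomorphic if and only if there exists a permutation $\sigma$ of $\{1,\ldots,r\}$ such that
\[
(X_j,m_j,\mu^{(j)})=(X_{\sigma(j)},m_{\sigma(j)},\nu^{(\sigma(j))})\quad\text{for all }j.
\]
\end{Th}

When all the $X_j$ equal $C$, this is the first assertion of \cite[Theorem 8.11]{GGL21}. When exactly one of them does, $\sigma$ must fix the corresponding index, and we get the second assertion.

\medskip

Throughout this section, the weight $\nu$ of a block $\beta=(X,k,\nu)$ is a partition. We call the block \emph{nonzero} when $\nu\neq0$. We set
\[
N(\beta)=\nu_1+2\rho_1\qquad\text{and}\qquad
Q_\beta=\prod_{\substack{\al\in R^+\\ \scal{\al}{\eps_1}\neq0}}\big(1-q^{\scal{\nu+\rho}{\al}}\big).
\]
Let $\varphi:\Z[h_0,h_1,\ldots]\to\Z[q^{\pm1/2}]$ be the ring homomorphism given by $\varphi(h_t)=q^{-t^2/2}$.

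\begin{Lem}\label{Lem_top}
Let $\beta$ be a block and $N=N(\beta)$. Then $D_\beta$ is a nonzero polynomial in $h_0,\ldots,h_N$. If $\beta$ is nonzero, then $D_\beta$ has degree one in $h_N$, and the coefficient $U_\beta$ of $h_N$ satisfies
\[
\varphi(D_\beta)=Q_\beta\cdot\varphi(h_NU_\beta)\neq0.
\]
\end{Lem}

\begin{proof}
Write $\beta=(X,k,\nu)$ and $a=\nu+\rho$, so that $N=a_1+\rho_1$. Replacing $w$ by $ww_0$ gives
\begin{equation}\label{plus}
\sgn(w_0)\,D_\beta=\sum_{w\in W}\sgn(w)\,h_{a+w\rho}.
\end{equation}
We have $a_1>\cdots>a_k\geq-\rho_1\geq-a_1$. Hence every coordinate of $a+w\rho$ has absolute value at most $N$. Next, $\varphi(h_{a+w\rho})=q^{-\|a+w\rho\|^2/2}=p\cdot q^{\scal{a}{\rho-w\rho}}$, where $p=q^{-\|a+\rho\|^2/2}$. By \eqref{denominator}, we obtain
\begin{equation}\label{gauss}
\sgn(w_0)\,\varphi(D_\beta)=p\prod_{\al\in R^+}\big(1-q^{\scal{a}{\al}}\big),
\end{equation}
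which is nonzero since all the $\scal{a}{\al}$ are positive.

Assume now that $\nu\neq0$. Then $a_1>\rho_1$, so $|a_i|<a_1$ for $i\geq2$. Consequently, only the first coordinate of $a+w\rho$ can have absolute value $N$, and it does so exactly when $w\eps_1=\eps_1$. Thus $D_\beta$ has degree at most one in $h_N$, and $\sgn(w_0)h_NU_\beta$ is the part of the sum \eqref{plus} indexed by the stabiliser $W^\flat$ of $\eps_1$.

The group $W^\flat$ is the Weyl group of the roots orthogonal to $\eps_1$. Let $\rho^\flat$ be the half sum of the positive ones. Since $W^\flat$ permutes the other positive roots, we have $\rho-w\rho=\rho^\flat-w\rho^\flat$ for $w\in W^\flat$. The denominator formula for $W^\flat$ then gives
\[
\sgn(w_0)\,\varphi(h_NU_\beta)=p\prod_{\substack{\al\in R^+\\ \scal{\al}{\eps_1}=0}}\big(1-q^{\scal{a}{\al}}\big),
\]
and we conclude by comparing with \eqref{gauss}.
\end{proof}

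\begin{Lem}\label{Lem_read}
A nonzero block $\beta$ is determined by $N(\beta)$ and $Q_\beta$.
\end{Lem}

\begin{proof}
A finite product of factors $1-q^t$ with $t\in\Z_{\geq1}$ determines the multiset of the exponents $t$: its lowest nonconstant term reveals the smallest one, and we can divide and repeat. Keep the previous notation. The exponents in $Q_\beta$ are the $a_1-a_i$ ($i\geq2$) in type $A$, and they are $2a_1$ and the $a_1\pm a_i$ ($i\geq2$) in type $C$. The numbers $N-t$, together with $N$, therefore form the set
\[
S=\{\rho_1+a_i\mid 1\leq i\leq k\}\ \text{ in type $A$},\qquad
S=\{\rho_1\pm a_i\mid 1\leq i\leq k\}\ \text{ in type $C$}.
\]
In type $A$, all the elements $\rho_1+a_i=\nu_i+k-i$ are nonnegative. In type $C$, the set $S$ contains $\rho_1-a_1=-\nu_1<0$. So $S$ determines $X$. Its cardinality, which is $k$ or $2k$, then gives $k$, and its $k$ largest elements $\rho_1+a_i$ give $\nu$.
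\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_inj}]
The condition is sufficient because $\fs^C_\kappa(y)$ is symmetric in $y_1,\ldots,y_m$. Conversely, assume that the induced modules are isomorphic, so that $D_{\bmu}=D_{\bnu}$ by Proposition \ref{Prop_poly}. Remove from the multisets of blocks of $\bmu$ and $\bnu$ all that they have in common. We are left with two disjoint multisets $\cB_1$ and $\cB_2$ which still carry the same pairs $(X,k)$. Since the $D_\beta$ are nonzero, we have
\begin{equation}\label{products}
\prod_{\beta\in\cB_1}D_\beta=\prod_{\gamma\in\cB_2}D_\gamma.
\end{equation}
Suppose that these multisets are not empty, and let $N$ be the largest value of $N(\cdot)$ on $\cB_1\cup\cB_2$.

Every block attaining $N$ is nonzero. Indeed, if one of the multisets contains $(X,k,0)$, then the other contains a block $(X,k,\nu)$ with $\nu\neq0$, on which $N(\cdot)$ is strictly larger.

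Now regard \eqref{products} as an equality in $K[h_N]$, where $K=\Q(h_0,\ldots,h_{N-1})$. By Lemma \ref{Lem_top}, the factors whose block attains $N$ have degree one, and the others are nonzero constants. The two sides have the same roots, so there exist $\beta\in\cB_1$ and $\gamma\in\cB_2$, both attaining $N$, such that $D_\beta$ and $D_\gamma$ are proportional over $K$. This means that
\[
D_\beta\,U_\gamma=D_\gamma\,U_\beta.
\]
Applying $\varphi$ and Lemma \ref{Lem_top}, we get $Q_\beta=Q_\gamma$. Hence $\beta=\gamma$ by Lemma \ref{Lem_read}, which contradicts the disjointness of $\cB_1$ and $\cB_2$. So $\bmu$ and $\bnu$ have the same multiset of blocks.
\end{proof}

\begin{Rem}\label{Rem_zero}\
\begin{enumerate}
\item Lemma \ref{Lem_read} fails if zero blocks are allowed: both $(A,2,(1,0))$ and $(C,1,(0))$ have $N=2$ and $Q=1-q^2$. This reflects the factorisation
\[
D_{(A,2,(1,0))}=h_1(h_0-h_2)=D_{(A,1,(1))}\,D_{(C,1,(0))}.
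\]
\item Partitions with some parts equal to zero need no separate treatment above. They do require care if one argues through products of Schur polynomials in $n$ variables, as in \cite[Theorem 8.7]{GGL21}, because such a product determines its factors only up to powers of $x_1\cdots x_n$.
\end{enumerate}
\end{Rem}

\section{The generalised Howe duality}
\label{Sec_Howe}

Fix $n\geq1$. Let $\cP_{n,k}$ be the set of $\la\in\cP_n$ with $\la_1\leq k$, and let $\la'$ denote the conjugate of $\la$. The map
\[
\la\longmapsto\wh\la=(n-\la'_k,\ldots,n-\la'_1)
\]
is a bijection from $\cP_{n,k}$ to $\cP_{k,n}$. For $\mu\in\cP_n$, let $V^C(\mu)$ be the simple $\fsp_{2n}$-module of highest weight $\mu$, and let $V^A(\mu)$ be the restriction to $\fsp_{2n}$ of the simple $\fgl_{2n}$-module of highest weight $(\mu,0,\ldots,0)$. We write their characters in the variables $x_1,\ldots,x_n$.

\begin{Th}[Generalised Howe duality]\label{Th_Howe}
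Let $\mu^{(j)}\in\cP_{n,m_j}$ for $j=1,\ldots,r$, and set $\wh{\bmu}=(\wh{\mu^{(1)}},\ldots,\wh{\mu^{(r)}})$, each component being computed in its own rectangle. For $\la\in\cP_{n,m}$, we have
\[
\big[V^{X_1}(\mu^{(1)})\otimes\cdots\otimes V^{X_r}(\mu^{(r)}):V^C(\la)\big]=\big[V(\wh\la):V^{\bX}_{\bm}(\wh{\bmu})\big].
\]
For the other $\la\in\cP_n$, the left-hand side is zero.
\end{Th}

In \cite[Theorem 7.5]{GGL21}, the summands of the subalgebra are listed in the opposite order, which does not change the branching coefficients. We will evaluate \eqref{key} at
\[
H_n(z)=\prod_{i=1}^n(z+z^{-1}+x_i+x_i^{-1}).
\]
The next lemma is equivalent to the dual Cauchy identities of types $A$ and $C$. We recall their classical proof by Laplace expansion (see for instance \cite{BG06}).

\begin{Lem}\label{Lem_Cauchy}
For $X\in\{A,C\}$ and $\mu\in\cP_{n,k}$, we have $D_{(X,k,\wh\mu)}[H_n]=\Char V^X(\mu)$. Moreover, $D_{(C,k,\kappa)}[H_n]=0$ when $\kappa_1>n$.
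\end{Lem}

\begin{proof}
Let $f_0,f_1,\ldots$ be monic polynomials with $\deg f_d=d$ and $f_d(-u)=(-1)^df_d(u)$. For $\la\in\cP_\ell$, put
\[
F_\la(u_1,\ldots,u_\ell)=\det\big(f_{\la_i+\ell-i}(u_j)\big)\Big/\prod_{i<j}(u_i-u_j).
\]
Then $F_0=1$ by Vandermonde's formula, and $F_\la(-u)=(-1)^{|\la|}F_\la(u)$. For $\la\in\cP_{\ell,k}$, set $\tilde\la=(\ell-\la'_k,\ldots,\ell-\la'_1)$. The sets $\{\la_i+\ell-i\}$ and $\{\tilde\la_j+k-j\}$ are complementary in $\{0,\ldots,\ell+k-1\}$ \cite[I.(1.7)]{Mac95}. Expanding the numerator of $F_0(u_1,\ldots,u_\ell,v_1,\ldots,v_k)$ along its first $\ell$ columns therefore gives $\prod_{i,j}(u_i-v_j)=\sum_\la(-1)^{|\tilde\la|}F_\la(u)F_{\tilde\la}(v)$. Changing $v$ into $-v$, we get
\begin{equation}\label{cauchy}
\prod_{i=1}^{\ell}\prod_{j=1}^k(u_i+v_j)=\sum_{\la\in\cP_{\ell,k}}F_\la(u)\,F_{\tilde\la}(v).
\end{equation}

In type $C$, define $f_d$ by $f_d(z+z^{-1})=(z^{d+1}-z^{-d-1})/(z-z^{-1})$, and take $\ell=n$, $u_i=x_i+x_i^{-1}$ and $v_j=y_j+y_j^{-1}$. By \eqref{character}, the $F_\la$ are then symplectic characters, and \eqref{cauchy} becomes
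\[
H_n(y_1)\cdots H_n(y_k)=\sum_{\la\in\cP_{n,k}}\fs^C_\la(x)\,\fs^C_{\wh\la}(y).
\]
In type $A$, take $f_d(u)=u^d$, $\ell=2n$, $u=(x_1,x_1^{-1},\ldots,x_n,x_n^{-1})$ and $v=y$. The $F_\la$ are now Schur polynomials, and dividing \eqref{cauchy} by $(y_1\cdots y_k)^n$ gives
\[
H_n(y_1)\cdots H_n(y_k)=\sum_{\la\in\cP_{2n,k}}\fs^A_\la(x_1,x_1^{-1},\ldots,x_n,x_n^{-1})\;\fs^A_{\tilde\la-(n,\ldots,n)}(y).
\]
Here $\tilde\la-(n,\ldots,n)=\wh\mu$ exactly when $\la=(\mu,0,\ldots,0)$. In both cases, we conclude by Proposition \ref{Prop_poly}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_Howe}]
By \eqref{key} and Lemma \ref{Lem_Cauchy}, every dominant weight $\bnu$ of $\fg_{(\bX,\bm)}$ satisfies
\begin{equation}\label{special}
D_{\bnu}[H_n]=\sum_{\la\in\cP_{n,m}}\big[V(\wh\la):V^{\bX}_{\bm}(\bnu)\big]\;\fs^C_\la(x).
\end{equation}
For $\bnu=\wh{\bmu}$, the same lemma shows that the left-hand side is $\prod_j\Char V^{X_j}(\mu^{(j)})$.
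\end{proof}

\section{Weights with negative coordinates}
\label{Sec_counter}

Let $\mathfrak{l}$ be a Levi subalgebra of a simple Lie algebra $\fg$. The conjecture of \cite[Section 4.3]{GL16} predicts that two dominant weights of $\mathfrak{l}$ give isomorphic induced modules only if they are conjugate under an element of the Weyl group of $\fg$ that preserves the positive roots of $\mathfrak{l}$. Theorem \ref{Th_inj} confirms this in type $C$ for sequences of partitions. However, a dominant weight of $\fgl_k$ may have negative coordinates, and the factorisation of Remark \ref{Rem_zero} then belongs to an infinite family.

\begin{Prop}\label{Prop_counter}
Let $\mathfrak{l}=\fgl_2\oplus\fgl_1\oplus\fsp_2\subset\fsp_8$. The dominant weights
\[
\bmu=\big((1,0),(2),(1)\big)\quad\text{and}\quad\bnu=\big((2,-1),(1),(0)\big)
\]
give isomorphic induced modules, but no element of the Weyl group of $\fsp_8$ preserving the positive roots of $\mathfrak{l}$ sends $\bmu$ to $\bnu$.
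\end{Prop}

\begin{proof}
By Example \ref{Exa_small}, we have $D_{(A,2,(c,1-c))}=h_c(h_{c-1}-h_{c+1})$ for all $c\geq1$. It follows that
\[
D_{\bmu}=h_1(h_0-h_2)\cdot h_2\cdot(h_1-h_3)=h_2(h_1-h_3)\cdot h_1\cdot(h_0-h_2)=D_{\bnu}.
\]
Every $\kappa\in\cP_4$ is of the form $\wh\la$ for $n$ large enough, and the $\fs^C_\la(x)$ are linearly independent. Hence \eqref{special} shows that $\bmu$ and $\bnu$ have the same branching coefficients.

The positive roots of $\mathfrak{l}$ are $\eps_1-\eps_2$ and $2\eps_4$. They have different lengths, so a signed permutation preserving this set fixes $\eps_4$, and thus preserves the last coordinate of a weight. This coordinate is $1$ for $\bmu$ and $0$ for $\bnu$.
\end{proof}

\begin{thebibliography}{HLLS16}

\bibitem[AYY13]{AYY13}
J.~An, J.-K.~Yu and J.~Yu, On the dimension datum of a subgroup and its application to isospectral manifolds, \emph{J. Differential Geom.} \textbf{94} (2013), 59--85.

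\bibitem[BG06]{BG06}
D.~Bump and A.~Gamburd, On the averages of characteristic polynomials from classical groups, \emph{Comm. Math. Phys.} \textbf{265} (2006), 227--274.

\bibitem[FH91]{FH91}
W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[GGL21]{GGL21}
T.~Gerber, J.~Guilhot and C.~Lecouvey, Generalised Howe duality and injectivity of induction: the symplectic case, arXiv:2110.04029 (2021). Our references are to the arXiv version.

\bibitem[GL16]{GL16}
J.~Guilhot and C.~Lecouvey, Isomorphic induced modules and Dynkin diagram automorphisms of semisimple Lie algebras, \emph{Glasgow Math. J.} \textbf{58} (2016), 187--203. Section numbers refer to arXiv:1312.0470.

\bibitem[H95]{H95}
R.~Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, in \emph{The Schur Lectures (1992)}, Israel Math. Conf. Proc. 8, 1995, 1--182.

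\bibitem[HLLS16]{HLLS16}
R.~Howe, R.~L\'avi\v{c}ka, S.~T.~Lee and V.~Sou\v{c}ek, A reciprocity law and the skew Pieri rule for the symplectic group, arXiv:1611.08473 (2016).

\bibitem[LP90]{LP90}
M.~Larsen and R.~Pink, Determining representations from invariant dimensions, \emph{Invent. Math.} \textbf{102} (1990), 377--398.

\bibitem[Mac95]{Mac95}
I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Ra04]{Ra04}
C.~S.~Rajan, Unique decomposition of tensor products of irreducible representations of simple algebraic groups, \emph{Ann. of Math.} \textbf{160} (2004), 683--704.

\bibitem[Ra14]{Ra14}
C.~S.~Rajan, On the irreducibility of irreducible characters of simple Lie algebras, \emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 6443--6481.

\bibitem[VV12]{VV12}
R.~Venkatesh and S.~Viswanath, Unique factorization of tensor products for Kac--Moody algebras, \emph{Adv. Math.} \textbf{231} (2012), 3162--3171.

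\bibitem[Yu18]{Yu18}
J.~Yu, On the dimension datum of a subgroup. II, arXiv:1803.06210 (2018).

\bibitem[Yu20]{Yu20}
J.~Yu, Some new results on dimension datum, arXiv:2008.00378 (2020).

\end{thebibliography}

\end{document}
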